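\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linkcolor=blue, citecolor=blue}

\title{\vspace{-0.8cm}A spectral obstruction to transversal trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\subs}{\subseteq}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Pr}{\mathbb{P}}

\begin{document}

\maketitle

\begin{abstract}
Let $H$ be a tree of maximum degree $d$, and let $G$ be a graph with one block of $W$ vertices for each vertex of $H$. Suppose that $G$ is sparse, but has an edge between any $\eps W$ vertices of one block and any $\eps W^{1/d}$ vertices of another. Scott, Seymour and Spirkl conjectured that $G$ must then contain an induced copy of $H$ with every vertex in its own prescribed block. They proved this for caterpillars, and hence for $d=2$.

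We show that the conjecture is false for every $d\ge 3$. In fact, the exponent $1/d$ has to be lowered to at most $(e/4+o(1))/d$. This follows from a general upper bound on the exponent in terms of the spectral radius of $H$, which we obtain from random points on a high-dimensional sphere.
\end{abstract}

\section{Introduction}

A classical theorem of Erd\H{o}s, Hajnal and Pach \cite{EHP00} says that a graph with a forbidden induced subgraph contains a \emph{pure pair} of polynomial size, that is, two large disjoint vertex sets with either all edges or no edges between them. In the second case, the two sets are called \emph{anticomplete}. Forests play a special role in this area: Chudnovsky, Scott, Seymour and Spirkl \cite{CSSS20} proved that a sparse graph with no anticomplete pair of linear size contains every fixed forest as an induced subgraph.

The theorem of \cite{EHP00} remains true if the location of each vertex of the forbidden graph is prescribed, but the theorem of \cite{CSSS20} does not. Scott, Seymour and Spirkl \cite{SSS24} investigated how much of it can be saved. To state their results, we need some of their terminology.

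A \emph{blockade} of length $k$ in a graph $G$ is a sequence $(B_1,\dots,B_k)$ of disjoint nonempty vertex sets, called \emph{blocks}. Its \emph{width} is the size of the smallest block, and its \emph{local degree} is the largest number of neighbors that a vertex of one block has in another block. The blockade is \emph{$(x,y)$-cohesive} if for all distinct $i,j$, there is an edge between any $X\subs B_i$ and $Y\subs B_j$ with $|X|\ge x$ and $|Y|\ge y$. If $H$ is a graph on $[k]=\{1,\dots,k\}$, then an \emph{ordered transversal copy} of $H$ is a choice of vertices $v_i\in B_i$ such that $v_iv_j\in E(G)$ if and only if $ij\in E(H)$.

Let us call $c>0$ \emph{admissible} for $H$ if there is an $\eps>0$ with the following property: every $(\eps W,\eps W^c)$-cohesive blockade of length $k$, width $W$ and local degree less than $\eps W$ contains an ordered transversal copy of $H$. This does not depend on how the vertices of $H$ are numbered. Note also that if $c$ is admissible, then so is every smaller exponent.

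It is shown in \cite{SSS24} that $1/(k-1)$ is admissible for every tree on $k\ge2$ vertices, and that $1/d$ is admissible for every caterpillar of maximum degree $d$. In the other direction, no $c>1/d$ is admissible for the star with $d\ge 3$ leaves. The authors of \cite{SSS24} conjectured that stars are the worst case among all trees of a given maximum degree.

\begin{conjecture}[{\cite[Conjecture 5.3]{SSS24}}]\label{conj}
The exponent $1/d$ is admissible for every tree of maximum degree $d$.
\end{conjecture}

As paths are caterpillars, the conjecture holds for $d\le 2$. Our main result is that it fails in all remaining cases. For $0<c<1$, let
\[ \varphi(c)=c\,(1-c)^{(1-c)/c}. \]
This function is an increasing bijection from $(0,1)$ to itself, and $\varphi(c)>c/e$. For $d\ge 2$, let $c_d$ be the solution of
\[ \varphi(c_d)=\frac{1}{4(d-1)}. \]
Then $c_2=1/2$, $c_3<0.29$, and $c_d=(e/4+o(1))/d$ as $d\to\infty$, where $e/4<0.68$. We write $T_{d,h}$ for the complete $(d-1)$-ary tree of height $h$. Its maximum degree is $d$ when $h\ge 2$.

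\begin{theorem}\label{thm:trees}
Let $d\ge 3$.
\begin{enumerate}[(i)]
\item The exponent $1/d$ is not admissible for $T_{d,6}$. In particular, Conjecture~\ref{conj} is false.
\item If $c_d<c<1$ and $h$ is sufficiently large, then $c$ is not admissible for $T_{d,h}$. Moreover, $c_d<\min\{\frac1d,\frac{e}{4(d-1)}\}$.
\end{enumerate}
\end{theorem}

What separates these trees from stars is the \emph{spectral radius}, the largest eigenvalue of the adjacency matrix. It equals $\sqrt d$ for a star with $d$ leaves, but it can be almost $2\sqrt{d-1}$ for a tree of maximum degree $d$. The spectral radius restricts the ways in which a graph can be represented by vectors. This kind of observation is familiar from the study of equiangular lines \cite{LS73}.

\begin{prop}\label{prop:gram}
Let $H$ be a graph on $[k]$ with spectral radius $\lambda$, and let $\rho,\eta>0$ satisfy $\rho\lambda>1+\eta k$. There are no unit vectors $x_1,\dots,x_k$ such that $\ip{x_i}{x_j}\le-\rho$ whenever $ij\in E(H)$, and $\ip{x_i}{x_j}\le\eta$ for all other pairs of distinct $i,j$.
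\end{prop}

\begin{proof}
Let $z\in\mathbb{R}^k$ be a nonnegative unit eigenvector for $\lambda$, so that $2\sum_{ij\in E(H)}z_iz_j=\lambda$. If such vectors existed, then we would have
\[ 0\le\Big\|\sum_{i}z_ix_i\Big\|^2\le 1-\rho\lambda+\eta\Big(\sum_i z_i\Big)^2\le 1-\rho\lambda+\eta k<0. \qedhere\]
\end{proof}

Our second theorem turns this into a bound on admissible exponents. It applies to all graphs, and it gives a polynomial saving in each of the three parameters.

\begin{theorem}\label{thm:spectral}
Let $H$ be a graph on $[k]$ with spectral radius $\lambda$, and let $c\in(0,1)$ satisfy $\lambda^2\varphi(c)>1$. There is a $\delta>0$ such that for every sufficiently large $W$, some graph has a blockade of $k$ blocks of size $W$ that has local degree at most $W^{1-\delta}$, is $(W^{1-\delta},W^{c-\delta})$-cohesive, and contains no ordered transversal copy of $H$.

In particular, $c$ is not admissible for $H$.
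\end{theorem}

Earlier constructions of Fox \cite{F06} and of Pach and Tomon \cite{PT21} exclude ordered trees by using powers of expander graphs, where the triangle inequality forces an unwanted edge. Here the unwanted edge is forced by Proposition~\ref{prop:gram}, which involves the whole tree at once, and expansion comes from isoperimetry on the sphere. The use of the sphere for such purposes goes back to Bollob\'as and Erd\H{o}s \cite{BE76}. The main work lies in finding the right exponent for cohesion. For this, we combine a version of an isoperimetric theorem of Wu, Barnes and \"Ozg\"ur \cite{WBO19} with a fingerprint argument in the style of Kleitman and Winston \cite{KW82}.

The construction is described in Section~\ref{sect:construction}. In Section~\ref{sect:cohesion}, we show that it is cohesive and complete the proof of Theorem~\ref{thm:spectral}. Theorem~\ref{thm:trees} is deduced in Section~\ref{sect:trees}, and Section~\ref{sect:open} contains some remarks and an open problem. All logarithms are natural.

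\section{Blockades on the sphere}\label{sect:construction}

Throughout this section and the next, $H$, $k$, $\lambda$ and $c$ are as in Theorem~\ref{thm:spectral}, and $W$ is sufficiently large.

Let $\Sph$ be the unit sphere in $\mathbb{R}^n$, and let $\sigma$ be the uniform probability measure on it. All subsets of $\Sph$ that we consider are Borel sets. For $x\in\Sph$ and $0<s<1$, consider the cap $C(x,s)=\{y\in\Sph:\ip xy\ge s\}$, and denote its measure by $\kappa_n(s)$. A coordinate of a uniformly random point of $\Sph$ has density $\Theta(\sqrt n)\,(1-h^2)^{(n-3)/2}$ at $h\in(-1,1)$. Hence for fixed $s$ and large $n$,
\begin{equation}\label{eq:cap}
\kappa_n(s)=(1-s^2)^{n/2}e^{o(n)}\le e^{-s^2n/2}.
\end{equation}
We will also use the following form of Chernoff's bound. If $Z$ is a binomial random variable with mean at most $\mu$, then
\begin{equation}\label{eq:chernoff}
\Pr[Z\ge h]\le (e\mu/h)^h\le e^{-h}\qquad\text{whenever } h\ge e^2\mu.
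\end{equation}

\medskip
We can now define our graph. As $\lambda^2\varphi(c)>1$, we may fix constants $\rho$ and $\eta$ such that
\[ \frac1\lambda<\rho<\sqrt{\varphi(c)},\qquad 0<\eta\le\rho,\qquad \rho\lambda>1+\eta k. \]
Set $q=(1-c)^{1/c}$ and $n=\lceil 2\log W/\log(1/q)\rceil$. These choices ensure that
\begin{equation}\label{eq:q}
q^{1-c}-q=\varphi(c)\qquad\text{and}\qquad \frac qW\le q^{n/2}\le\frac1W.
\end{equation}
Let $B_1,\dots,B_k$ be disjoint sets of size $W$, and assign a uniformly random point $x_v\in\Sph$ to every $v\in B_1\cup\dots\cup B_k$, independently. Let $G$ be the graph on $B_1\cup\dots\cup B_k$ in which each block is an independent set, and for $i\ne j$, two vertices $u\in B_i$ and $v\in B_j$ are adjacent if
\begin{itemize}
\item $ij\in E(H)$ and $\ip{x_u}{x_v}\le-\rho$, or
\item $ij\notin E(H)$ and $\ip{x_u}{x_v}\ge\eta$.
\end{itemize}
Two of the three required properties are easy to verify.

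\begin{prop}\label{prop:nocopy}
The blockade $(B_1,\dots,B_k)$ contains no ordered transversal copy of $H$.
\end{prop}

\begin{proof}
Suppose that $v_1,\dots,v_k$ form such a copy. If $ij\in E(H)$, then $v_i$ and $v_j$ are adjacent, so $\ip{x_{v_i}}{x_{v_j}}\le-\rho$. For all other distinct $i,j$, they are not adjacent, so $\ip{x_{v_i}}{x_{v_j}}<\eta$. This contradicts Proposition~\ref{prop:gram}.
\end{proof}

Below, \emph{whp} means with probability tending to $1$ as $W\to\infty$.

\begin{prop}\label{prop:degree}
If $\delta>0$ is a sufficiently small constant, then whp the local degree is at most $W^{1-\delta}$.
\end{prop}

\begin{proof}
Let $\beta=\eta^2/\log(1/q)$, and suppose that $\delta<\min\{\beta,1\}$. Fix $u\in B_i$ and $j\ne i$, and condition on $x_u$. The vertices of $B_j$ are then adjacent to $u$ independently, each with probability $\kappa_n(\rho)$ or $\kappa_n(\eta)$. As $\eta\le\rho$, this probability is at most $e^{-\eta^2n/2}\le W^{-\beta}$, by \eqref{eq:cap}. So by \eqref{eq:chernoff}, the probability that $u$ has at least $W^{1-\delta}$ neighbors in $B_j$ is at most $\exp(-W^{1-\delta})$. A union bound over the fewer than $k^2W$ choices of $u$ and $j$ finishes the proof.
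\end{proof}

\section{Small anticomplete pairs}\label{sect:cohesion}

This section is devoted to the remaining property of our construction.

\begin{prop}\label{prop:cohesive}
If $\delta>0$ is a sufficiently small constant, then whp the blockade is $(W^{1-\delta},W^{c-\delta})$-cohesive.
\end{prop}

We first prove a continuous statement, and then transfer it to the random points. Our starting point is the isoperimetric inequality on the sphere; see \cite{FLM77} for a proof.

\begin{theorem}[L\'evy, Schmidt]\label{thm:iso}
Let $\theta,\psi>0$ with $\theta+\psi<\pi$, and let $K\subs\Sph$ be a compact set whose measure is at least that of a cap of angular radius $\theta$. Then the set of points within angle $\psi$ of $K$ has measure at least that of a cap of angular radius $\theta+\psi$.
\end{theorem}

\begin{claim}\label{cl:close}
Let $0<s<\sqrt D<1$. If $\gamma>0$ is sufficiently small and $n$ is sufficiently large, then for all $A,U\subs\Sph$ with $\sigma(A)\ge D^{n/2}/2$ and $\sigma(U)\ge e^{-\gamma n}/2$, there are $a\in A$ and $u\in U$ with $\ip au\ge s$.
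\end{claim}

\begin{proof}
Choose $\theta\in(0,\pi/2)$ with $s<\sin\theta<\sqrt D$, and let $\psi=\arccos s$. Then $\pi/2<\theta+\psi<\pi$. By \eqref{eq:cap}, a cap of angular radius $\theta$ has measure $(\sin\theta)^ne^{o(n)}<D^{n/2}/2$, so $A$ has a compact subset $K$ that is at least as large as this cap.

By Theorem~\ref{thm:iso}, the points that are not within angle $\psi$ of $K$ have measure at most $\kappa_n(s')$, where $s'=-\cos(\theta+\psi)\in(0,1)$. If $\gamma<s'^2/2$, then \eqref{eq:cap} gives $\kappa_n(s')<e^{-\gamma n}/2$. Therefore, some $u\in U$ is within angle $\psi$ of some $a\in K$.
\end{proof}

The next lemma says that a typical cap does not merely meet a given set, but contains a sizable fraction of it. It is a version of a theorem of Wu, Barnes and \"Ozg\"ur \cite{WBO19}. We need the exceptional set to be exponentially small, so we include a short proof.

\begin{lemma}\label{lem:caps}
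Let $D,t\in(0,1)$ and $0<\rho<\sqrt{D(1-t)}$. There is a $\gamma>0$ such that the following holds for all sufficiently large $n$. If $A\subs\Sph$ and $\sigma(A)\ge D^{n/2}$, then the set
\[ Y=\big\{y\in\Sph:\ \sigma(A\cap C(y,\rho))<t^{n/2}\sigma(A)\big\} \]
has measure less than $e^{-\gamma n}$.
\end{lemma}

\begin{proof}
Choose $0<s<\sqrt D$ and $0<r<\sqrt{1-t}$ such that $\tau=sr-\rho$ is positive. Let $p=\kappa_n(r)$. As $1-r^2>t$, it follows from \eqref{eq:cap} that $p\ge 8t^{n/2}$. Let $\gamma<\tau^2/2$ be small enough for Claim~\ref{cl:close}, and suppose for a contradiction that $\sigma(Y)\ge e^{-\gamma n}$.

The function $u\mapsto\sigma(Y\cap C(u,r))$ is continuous, it is at most $p$, and its average over $\Sph$ is $p\,\sigma(Y)$. Hence the compact set
\[ U=\big\{u\in\Sph:\ \sigma(Y\cap C(u,r))\ge p\,\sigma(Y)/2\big\} \]
satisfies $\sigma(U)\ge\sigma(Y)/2$. Let $A'$ be the set of those $a\in A$ for which $\ip au\ge s$ holds for some $u\in U$. Applying Claim~\ref{cl:close} to $A\setminus A'$ and $U$, we see that $\sigma(A\setminus A')<D^{n/2}/2$. Thus $\sigma(A')\ge\sigma(A)/2$.

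Now fix $a\in A'$, and take $u\in U$ with $\ip au\ge s$. We will show that almost all of $C(u,r)$ lies in $C(a,\rho)$. A uniformly random point of $C(u,r)$ can be written as $y=hu+\sqrt{1-h^2}\,z$, where $h\ge r$ and $z$ is a uniformly random unit vector orthogonal to $u$. If $\ip az\ge-\tau$, then
\[ \ip ay=h\ip au+\sqrt{1-h^2}\,\ip az\ge rs-\tau=\rho. \]
The projection of $a$ to $u^{\perp}$ has length at most $1$, so
\[ \Pr[\ip az<-\tau]\le\kappa_{n-1}(\tau)\le e^{-\gamma n}/4\le\sigma(Y)/4. \]
In other words, $\sigma(C(u,r)\setminus C(a,\rho))\le p\,\sigma(Y)/4$. Together with $u\in U$, this gives $\sigma(Y\cap C(a,\rho))\ge p\,\sigma(Y)/4$.

As this holds for every $a\in A'$, double counting yields
\[ \int_Y\sigma(A\cap C(y,\rho))\,d\sigma(y)=\int_A\sigma(Y\cap C(a,\rho))\,d\sigma(a)\ge\frac p8\,\sigma(A)\sigma(Y)\ge t^{n/2}\sigma(A)\sigma(Y). \]
But by the definition of $Y$, the integral on the left is strictly less than $t^{n/2}\sigma(A)\sigma(Y)$, a contradiction.
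\end{proof}

A block has too many large subsets for a union bound. Instead, we show that every large subset contains a small set of vertices whose caps already cover all of the sphere, apart from a part of measure less than $W^{c-1}$. The union bound is then taken over these small sets.

\begin{proof}[Proof of Proposition~\ref{prop:cohesive}]
By \eqref{eq:q}, we have $\rho^2<q^{1-c}-q$, so we can fix $b\in(0,c)$ with $\rho^2<q^{1-b}-q$. Let $D=q^{1-b}$ and $t=q^b$. Then $\rho^2<D(1-t)$, and \eqref{eq:q} also shows that
\[ D^{n/2}\le W^{b-1}\qquad\text{and}\qquad t^{n/2}\ge qW^{-b}. \]
Say that a point $y\in\Sph$ is \emph{poor} for a set $A\subs\Sph$ if $\sigma(A\cap C(y,\rho))<qW^{-b}\sigma(A)$. Let $\gamma$ be given by Lemma~\ref{lem:caps}, and put $\gamma'=2\gamma/\log(1/q)$. The lemma tells us that
\begin{equation}\label{eq:poor}
\text{if }\sigma(A)\ge W^{b-1},\text{ then the points that are poor for $A$ have measure less than }W^{-\gamma'}.
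\end{equation}
Let $0<\delta<\min\{\gamma',c-b\}$, and set $m=\lceil q^{-1}W^b\log W\rceil$.

Fix distinct $i,j\in[k]$. For $u\in B_i$, let $y_u=-x_u$ if $ij\in E(H)$, and let $y_u=x_u$ otherwise. The points $y_u$ $(u\in B_i)$ and $x_v$ $(v\in B_j)$ are independent and uniform. Since $\eta\le\rho$, in both cases $u$ is adjacent to $v$ whenever $x_v\in C(y_u,\rho)$. For $I\subs B_i$, define
\[ A_I=\Sph\setminus\bigcup_{u\in I}C(y_u,\rho). \]
Thus, if $v\in B_j$ has no neighbor in $I$, then $x_v\in A_I$.

We claim that whp, every $I\subs B_i$ of size at most $m$ has the following two properties.
\begin{enumerate}[(a)]
\item If $\sigma(A_I)\ge W^{b-1}$, then $y_u$ is poor for $A_I$ for fewer than $W^{1-\delta}/2$ vertices $u\in B_i\setminus I$.
\item If $\sigma(A_I)<W^{b-1}$, then $x_v\in A_I$ for fewer than $W^{c-\delta}$ vertices $v\in B_j$.
\end{enumerate}
Indeed, fix $I$ and condition on the points $y_u$ with $u\in I$. This determines $A_I$, and leaves all other points independent and uniform. In case (a), the number of vertices in question is binomial with mean at most $W^{1-\gamma'}$, by \eqref{eq:poor}. In case (b), it is binomial with mean at most $W^b$. As $W^{1-\delta}/2\ge W^{c-\delta}$, the bound \eqref{eq:chernoff} shows that in either case, the property fails with probability at most $\exp(-W^{c-\delta})$. The number of choices for $I$ is at most $(W+1)^m=\exp(O(W^b\log^2W))$, and $b<c-\delta$, so the claim follows from a union bound.

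Assume now that (a) and (b) hold for all such $I$, and let $X\subs B_i$ have size at least $W^{1-\delta}$. We build a set $I\subs X$ greedily, starting with $I=\emptyset$. As long as $|I|<m$ and $\sigma(A_I)\ge W^{b-1}$, we add to $I$ a vertex $u\in X\setminus I$ such that $y_u$ is not poor for $A_I$. Such a vertex exists by (a), because $|X\setminus I|\ge W^{1-\delta}-m\ge W^{1-\delta}/2$.

Each step multiplies $\sigma(A_I)$ by a factor of at most $1-qW^{-b}$. If the process runs for $m$ steps, then
\[ \sigma(A_I)\le(1-qW^{-b})^m\le 1/W<W^{b-1}. \]
So it always stops at a set $I\subs X$ with $|I|\le m$ and $\sigma(A_I)<W^{b-1}$. By (b), fewer than $W^{c-\delta}$ vertices of $B_j$ have no neighbor in $I$. Consequently, $X$ is not anticomplete to any subset of $B_j$ of size at least $W^{c-\delta}$. There are only $k(k-1)$ choices for $(i,j)$, so whp this holds for all of them.
\end{proof}

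\begin{proof}[Proof of Theorem~\ref{thm:spectral}]
Take $\delta$ small enough for both Proposition~\ref{prop:degree} and Proposition~\ref{prop:cohesive}. By these two results and Proposition~\ref{prop:nocopy}, our blockade has all three properties with positive probability when $W$ is large. Finally, for any $\eps>0$ we have $W^{1-\delta}<\eps W$ and $W^{c-\delta}<\eps W^c$ once $W$ is large enough, so $c$ is not admissible for $H$.
\end{proof}

\section{Trees of large spectral radius}\label{sect:trees}

To deduce Theorem~\ref{thm:trees}, we only need the following well-known computation.

\begin{claim}\label{cl:radius}
The spectral radius of $T_{d,h}$ is $2\sqrt{d-1}\cos\frac{\pi}{h+2}$.
\end{claim}

\begin{proof}
Let $\theta=\pi/(h+2)$ and $z_j=(d-1)^{-j/2}\sin((j+1)\theta)$. Then $z_{-1}=z_{h+1}=0$, and for $0\le j\le h$ we have $z_j>0$ and
\[ z_{j-1}+(d-1)z_{j+1}=2\sqrt{d-1}\cos\theta\cdot z_j. \]
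So assigning $z_j$ to the vertices at depth $j$ gives a positive eigenvector with eigenvalue $2\sqrt{d-1}\cos\theta$. By the Perron--Frobenius theorem, this eigenvalue is the spectral radius.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Let $\lambda_h$ be the spectral radius of $T_{d,h}$. By Claim~\ref{cl:radius}, we have $\lambda_6^2=(2+\sqrt2)(d-1)$. Also, $\varphi(1/d)=(1-1/d)^d/(d-1)$. Since $(1-1/d)^d$ is increasing in $d$ and $d\ge3$,
\[ \lambda_6^2\,\varphi(1/d)=(2+\sqrt2)\Big(1-\frac1d\Big)^d\ge(2+\sqrt2)\cdot\frac8{27}>1. \]
Part (i) now follows from Theorem~\ref{thm:spectral}.

For part (ii), note that $\varphi$ is increasing, as the derivative of $\log\varphi(c)$ is $-c^{-2}\log(1-c)>0$. Hence $c>c_d$ implies $4(d-1)\varphi(c)>1$. As $\lambda_h^2\to4(d-1)$, we get $\lambda_h^2\,\varphi(c)>1$ for large $h$, and Theorem~\ref{thm:spectral} applies again.

It remains to bound $c_d$. The inequality displayed above gives $\varphi(1/d)>1/\lambda_6^2>\varphi(c_d)$, so $c_d<1/d$. Moreover, with $x=c/(1-c)$ we have $\varphi(c)/c=(1+x)^{-1/x}>1/e$, and so $c_d<e\,\varphi(c_d)=\frac{e}{4(d-1)}$.
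\end{proof}

\section{Concluding remarks}\label{sect:open}

The counterexample given by Theorem~\ref{thm:trees} for $d=3$ is the complete binary tree on $127$ vertices, and we have not tried to make it as small as possible. More generally, Theorem~\ref{thm:spectral} shows that Conjecture~\ref{conj} fails for every tree of maximum degree $d$ whose spectral radius satisfies
\[ \lambda^2>\frac{d^d}{(d-1)^{d-1}}. \]
For instance, $T_{d,4}$ has $\lambda^2=3(d-1)$, so height $4$ is enough when $d\ge6$.

Theorem~\ref{thm:spectral} is best possible at $c=1/2$, in the sense that $\varphi(1/2)=1/4$ cannot be replaced by any larger number. Indeed, the spectral radius of a long path is arbitrarily close to $2$, while $1/2$ is admissible for all paths by \cite{SSS24}. It is not sharp for every tree, though. For a star with $d$ leaves, it only rules out exponents above roughly $e/d$, whereas the correct threshold is $1/d$.

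Every tree of maximum degree $d\ge2$ is a subgraph of some $T_{d,h}$ after the root is given one extra child, and it is well known that such trees have spectral radius less than $2\sqrt{d-1}$. So $c_d$ is the limit of what Theorem~\ref{thm:spectral} can give. We have not proved a matching lower bound for any $d\ge3$. However, the fact that $c_2=1/2$ is exactly the right value for paths suggests the following replacement for Conjecture~\ref{conj}.

\begin{problem}
Let $d\ge3$. Is every $c<c_d$ admissible for all trees of maximum degree $d$?
\end{problem}

\end{document}
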